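\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title{\textbf{Exponential dichotomy for non densely defined Cauchy problems with coefficients of arbitrary growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} {\small Magal and Seydi characterized exponential dichotomy for $u'=(A+B(t))u$, with $A$ neither densely defined nor Hille-Yosida, by the unique bounded solvability of the forced equation. They assumed that $B$ is bounded on $\R$ and that $A$ satisfies a small time convolution estimate. We prove a characterization with no restriction on the growth of $B$. If $b\geq1$ is any continuous majorant of $\|B\|$, unique bounded solvability for all forcing terms of size $O(b)$ is equivalent to a dichotomy which survives all perturbations small relative to $b$. If the state space does not contain $c_0$, the convolution estimate becomes a conclusion rather than a hypothesis. For each $q\in[1,\infty]$ we also determine exactly the operators $A$ for which the original equivalence holds for all uniformly locally $L^q$ coefficients. Finally, we obtain uniform convergence of the formula for the bounded solution, with a rate and without a compactness assumption.}

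\medskip
\noindent\textbf{AMS Subject Classification:} 34D09, 37B55, 47D62

\tableofcontents

\section{Introduction}

We study the linear equation
\begin{equation}\label{eq}
\frac{du(t)}{dt}=(A+B(t))u(t)+f(t)
\end{equation}
in a real or complex Banach space $X\neq\{0\}$. The state space $X_0:=\overline{D(A)}$ may be smaller than $X$, the map $B:\R\to\LL(X_0,X)$ is strongly continuous, and $f$ is continuous with values in $X$. The operator $A$ stays fixed while $B$ and $f$ vary, so we refer to (\ref{eq}) as $E(B,f)$. A \emph{solution} on an interval $I$ always means an integrated solution: a map $u\in C(I,X_0)$ such that, for $s\leq t$ in $I$, $\int_s^tu(r)dr\in D(A)$ and
\[
u(t)=u(s)+A\int_s^tu(r)dr+\int_s^t[B(r)u(r)+f(r)]dr .
\]
Write $R_\lambda:=(\lambda I-A)^{-1}$. The following assumption is in force in the whole paper.

\begin{assumption}\label{A1}
For some $\omega\in\R$ and $M\geq1$ we have $(\omega,\infty)\subset\rho(A)$ and
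\begin{itemize}
\item[i)] $\|R_\lambda^k\|_{\LL(X_0)}\leq M(\lambda-\omega)^{-k}$ for $\lambda>\omega$ and $k\geq1$;
\item[ii)] $R_\lambda x\to0$ as $\lambda\to\infty$, for each $x\in X$.
\end{itemize}
\end{assumption}

The part $A_0$ of $A$ in $X_0$ then generates a strongly continuous semigroup $T$ on $X_0$, and $A$ generates an integrated semigroup $S_A$, see \cite{MR07,MR09}. The solution of $E(0,f)$ with $u(0)=0$ is denoted by $S_A\diamond f$. It exists if $f$ is of class $C^1$. For continuous $f$, Magal and Ruan introduced the next condition, which was studied further by Thieme \cite{Th}. We impose it only where stated.

\begin{assumption}\label{A2}
The solution $S_A\diamond f$ exists for every continuous $f$, and
\[
\|(S_A\diamond f)(t)\|\leq\delta(t)\sup_{0\leq s\leq t}\|f(s)\|
\]
for a non decreasing function $\delta:[0,\infty)\to[0,\infty)$ with $\delta(0^+)=0$.
\end{assumption}

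Given a continuous weight $b:\R\to[1,\infty)$, let $BC_b$ be the Banach space of all $f\in C(\R,X)$ with $\|f\|_b:=\sup_t\|f(t)\|/b(t)<\infty$. Let $\BB_b$ be the Banach space of all strongly continuous $C:\R\to\LL(X_0,X)$ with $\|C\|_b:=\sup_t\|C(t)\|/b(t)<\infty$.

\begin{assumption}\label{A3}
The weight $b:\R\to[1,\infty)$ is continuous and $B\in\BB_b$.
\end{assumption}

This only fixes notation. By the uniform boundedness principle, every strongly continuous $B$ belongs to some $\BB_b$.

\begin{definition}
We say that $B$ generates an evolution family $U_B$ if there are operators $U_B(t,s)\in\LL(X_0)$, $t\geq s$, strongly continuous in $(t,s)$, such that on every interval $[s,t]$ and for every $x\in X_0$ the map $U_B(\cdot,s)x$ is the unique solution of $E(B,0)$ with value $x$ at $s$. The family is exponentially bounded if $\sup_{0\leq t-s\leq1}\|U_B(t,s)\|<\infty$.
\end{definition}

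Under Assumption \ref{A2}, every strongly continuous $B$ generates an evolution family, and the initial value problem for (\ref{eq}) is uniquely solvable \cite{MR07,MR09}. Magal and Seydi \cite[Theorem 1.6]{MS} proved that its solution is
\begin{equation}\label{voc}
u(t)=U_B(t,s)u(s)+\lim_{\lambda\to\infty}\int_s^tU_B(t,r)\lambda R_\lambda f(r)dr .
\end{equation}
Our first result identifies the role of Assumption \ref{A2}. We write $X_0\not\supset c_0$ if no subspace of $X_0$ is isomorphic to $c_0$. This holds for reflexive spaces and for $L^1$ spaces.

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold. Then the following are equivalent:
\begin{itemize}
\item[i)] Assumption \ref{A2} holds.
\item[ii)] Every bounded strongly continuous $B$ generates an evolution family.
\end{itemize}
If $X_0\not\supset c_0$, they are also equivalent to:
\begin{itemize}
\item[iii)] For one strongly continuous $B$ and one interval $[s,t]$, $s<t$, the equation $E(B,f)$ has a unique solution with $u(s)=0$ for each $f\in C([s,t],X)$.
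\end{itemize}
In particular, if $X_0\not\supset c_0$, then (\ref{voc}) holds as soon as the initial value problem is uniquely solvable for all continuous $f$.
\end{theorem}

We now turn to solutions on the whole line.

\begin{definition}
The family $U_B$ has an exponential dichotomy with constant $\kappa\geq1$ and exponent $\beta>0$ if there are strongly continuous projectors $\Pi^\pm(t)$ on $X_0$, with sum $I$, such that for all $t\geq s$:
\begin{itemize}
\item[i)] $U^+(t,s):=U_B(t,s)\Pi^+(s)=\Pi^+(t)U_B(t,s)$;
\item[ii)] $U_B(t,s)$ maps $\Pi^-(s)X_0$ bijectively onto $\Pi^-(t)X_0$, and $U^-(s,t)$ denotes $\Pi^-(t)$ followed by the inverse map;
\item[iii)] $\|U^+(t,s)\|\leq\kappa e^{-\beta(t-s)}$ and $\|U^-(s,t)\|\leq\kappa e^{-\beta(t-s)}$.
\end{itemize}
The Green function is $\Gamma(t,s):=U^+(t,s)$ for $t\geq s$ and $\Gamma(t,s):=-U^-(t,s)$ for $t<s$.
\end{definition}

Consider the following four properties.
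\begin{itemize}
\item[$(D)$] $B$ generates an evolution family with an exponential dichotomy.
\item[$(P)$] For each $f\in BC(\R,X)$, $E(B,f)$ has exactly one bounded solution on $\R$.
\item[$(D_b)$] There is $\varepsilon>0$ such that $B+C$ satisfies $(D)$ for all $C\in\BB_b$ with $\|C\|_b<\varepsilon$.
\item[$(P_b)$] For each $f\in BC_b$, $E(B,f)$ has exactly one bounded solution on $\R$.
\end{itemize}
In $(D_b)$ the dichotomy constants may depend on $C$ in any way. Under Assumption \ref{A2} and the condition $\sup b<\infty$, Magal and Seydi proved that $(D)$ is equivalent to $(P)$ and implies $(D_b)$ \cite[Theorems 1.10 and 5.14]{MS}. Our main result puts no condition on $b$. It does not require exponential boundedness, and if $X_0\not\supset c_0$ it does not presuppose that the Cauchy problem is well posed.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A3} hold. Suppose that $X_0\not\supset c_0$ or that Assumption \ref{A2} holds. Then $(D_b)$ and $(P_b)$ are equivalent, and each of them implies Assumption \ref{A2}.
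\end{theorem}

The equivalence can fail if both alternatives in the hypothesis are dropped (Section \ref{Sex}). The weight cannot be omitted either: for unbounded $B$, neither of $(D)$ and $(P)$ implies the other (Section \ref{Sopt}). The next two theorems describe when the unweighted equivalence does hold.

\begin{theorem}\label{T3}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Suppose that $U_{B+C}$ is exponentially bounded for all $C$ in a neighborhood of $0$ in $\BB_b$. Then $(D)$, $(P)$, $(D_b)$ and $(P_b)$ are equivalent.
\end{theorem}

For $1\leq q\leq\infty$ set $[b]_q:=\sup_t\|b\|_{L^q(t,t+1)}$. Let $\mathcal S^q$ be the union of the spaces $\BB_b$ over all weights with $[b]_q<\infty$. Let $(H_\infty)$ stand for Assumption \ref{A2}. For $q<\infty$, let $(H_q)$ be the condition, considered in \cite{MR07,Th}, that for some $c>0$
\[
\|(S_A\diamond f)(t)\|\leq c\|f\|_{L^q((0,t),X)},\qquad 0<t\leq1,\quad f\in C^1([0,t],X).
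\]

\begin{theorem}\label{T4}
Let Assumption \ref{A1} hold and let $1\leq q\leq\infty$. Then the following are equivalent:
\begin{itemize}
\item[i)] $A$ satisfies $(H_q)$.
\item[ii)] Every $B\in\mathcal S^q$ generates an exponentially bounded evolution family.
\item[iii)] Every $B\in\mathcal S^q$ generates an evolution family, and satisfies $(D)$ if and only if it satisfies $(P)$.
\end{itemize}
\end{theorem}

Theorem 1.10 of \cite{MS} is the implication i)$\Rightarrow$iii) for $q=\infty$.

Our last theorem gives a formula for the solution. Let $BC^\eta$ denote the continuous functions with $\|f\|_\eta:=\sup_te^{-\eta|t|}\|f(t)\|<\infty$, and set $\osc_f(h):=\sup_{|t-s|\leq h}\|f(t)-f(s)\|$.

\begin{theorem}\label{T5}
In the setting of Theorem \ref{T2}, suppose that $(P_b)$ holds. Let $\beta$ be a dichotomy exponent of $U_B$, let $0\leq\eta<\beta$ and let $f\in BC^\eta(\R,X)$. Then $E(B,f)$ has a unique solution $u\in BC^\eta(\R,X_0)$, and the functions
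\[
u_\lambda(t):=\int_\R\Gamma(t,s)\lambda R_\lambda f(s)ds
\]
converge to $u$ locally uniformly as $\lambda\to\infty$. Moreover, with $K$ independent of $f$ and $\lambda$:
\begin{itemize}
\item[i)] $\|u\|_\eta\leq K\|f\|_\eta$.
\item[ii)] If $f$ is bounded and $\lambda$ is large, then
\[
\|u-u_\lambda\|_\infty\leq K\big(\|R_\lambda\|_{\LL(X)}\|f\|_\infty+\osc_f(1/\lambda)\big).
\]
Here $\|R_\lambda\|_{\LL(X)}\to0$, so the convergence is uniform on $\R$ for every bounded uniformly continuous $f$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.11]{MS}, $b$ is bounded, uniform convergence requires the range of $f$ to be relatively compact, and no rate is given.

Let us place these results among earlier ones. Condition $(P)$ goes back to Perron. For ordinary differential equations, its equivalence with $(D)$ for integrally bounded coefficients, and the need for some growth condition, are classical \cite{MaS,Co}. Exponentially bounded evolution families are treated in \cite{LRS}, and Hille-Yosida operators in \cite{GR}. Chen \cite{Ch} works with cocycles under Assumption \ref{A2}. Without bounded growth, dichotomies on a half line are characterized in \cite{DJL} by two admissibility conditions. There the evolution family is given in advance and $f$ takes values in the state space. For delay equations with integrally bounded coefficients, which correspond to $q=1$, see \cite{CZ} and the references there.

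The condition $X_0\not\supset c_0$ comes from Baillon's theorem \cite{Ba}. The closest result to iii)$\Rightarrow$i) in Theorem \ref{T1} is due to Preu{\ss}ler and Schwenninger \cite{PS26}. For the initial value problem with $B=0$, they show that geometric conditions on the space make the smallness hypothesis of the Desch-Schappacher theorem \cite{DS} automatic. Arora, Preu{\ss}ler and Schwenninger \cite{APS} show that this smallness follows in every space from solvability for all $L^\infty$ data, but that on $c_0$ it does not follow from solvability for continuous data. Our Proposition \ref{Pc0} deals with solution operators that need be neither translation invariant nor causal, as Theorem \ref{T2} requires.

Section \ref{Spre} contains the preliminaries, and Theorem \ref{T1} is proved in Section \ref{Svoc}. Section \ref{Sunif} gives the estimate behind Theorem \ref{T5}. Theorems \ref{T2}, \ref{T3} and \ref{T5} are proved in Section \ref{Sed}, and Theorem \ref{T4} in Section \ref{Sopt}. Section \ref{Sex} treats two examples.

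\section{Preliminaries}\label{Spre}

The letter $K$ denotes constants that may change from line to line. We begin with a normalization. Replacing $(A,B)$ by $(A-\mu I,B+\mu I)$, where $\mu=\max(\omega,0)+1$, does not change (\ref{eq}). It preserves $\BB_b$ because $b\geq1$. It preserves $(H_q)$, as one sees on multiplying solutions by $e^{-\mu t}$. After this shift, $|y|:=\sup_{t\geq0}e^t\|T(t)y\|$ satisfies $\|y\|\leq|y|\leq M\|y\|$ on $X_0$, and
\[
x\mapsto\inf_{y\in X_0}\big(|y|+M\|x-y\|\big)
\]
is an equivalent norm on $X$ extending $|\cdot|$. In Sections \ref{Spre}--\ref{Sopt} we therefore assume
\[
\|T(t)\|\leq e^{-t}\quad(t\geq0),\qquad\|R_\lambda\|_{\LL(X_0)}\leq(\lambda+1)^{-1}\quad(\lambda\geq0).
\]
This is also harmless in Theorem \ref{T5}. The original $u_\lambda$ is $\lambda/(\lambda-\mu)$ times the new $u_{\lambda-\mu}$, and the resulting error $O(\|f\|_\infty/\lambda)$ is absorbed because $\liminf\lambda\|R_\lambda\|_{\LL(X)}\geq1$.

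Set $R:=R_0$ and $Q_\lambda:=I-\lambda R_\lambda=-AR_\lambda$, so that $R_\lambda=Q_\lambda R$. On $X_0$ we have $\|Q_\lambda\|\leq2$, and $Q_\lambda\to0$ strongly as $\lambda\to\infty$. Since $R$ is injective with range $D(A)$, a map $u\in C(I,X_0)$ solves $E(B,f)$ if and only if $Ru$ is of class $C^1$ and
\begin{equation}\label{weak}
(Ru)'=-u+R(Bu+f).
\end{equation}
Hence solutions can be concatenated, and they are stable under locally uniform convergence of $(u,f)$. In particular, solution operators have closed graphs. If $\chi$ is a scalar $C^1$ function, (\ref{weak}) also shows that $\chi u$ solves $E(B,\chi f+\chi'u)$.

If $u$ solves $E(0,f)$, applying $Q_\lambda$ to (\ref{weak}) gives $(R_\lambda u)'=A_0R_\lambda u+R_\lambda f$. Therefore
\begin{equation}\label{res}
R_\lambda u(t)=T(t-s)R_\lambda u(s)+\int_s^tT(t-r)R_\lambda f(r)dr .
\end{equation}
This proves uniqueness, and so
\begin{equation}\label{conc}
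u(t)=T(t-s)u(s)+(S_A\diamond f(s+\cdot))(t-s).
\end{equation}
From now on we take
\[
\delta(h):=\sup\{\|(S_A\diamond f)(t)\|:\ 0<t\leq h,\ f\in C^1([0,t],X),\ \|f\|_\infty\leq1\}\in[0,\infty].
\]
By density and concatenation, Assumption \ref{A2} is equivalent to $\delta(0^+)=0$, and it then holds with this $\delta$. In that case (\ref{conc}) shows that a solution of $E(B,f)$ on $[s,t]$ satisfies
\begin{equation}\label{loc}
\|u\|_\infty\leq2\|u(s)\|+2\delta(t-s)\|f\|_\infty
\quad\text{if}\quad\delta(t-s)\sup_{[s,t]}\|B\|\leq\tfrac12 .
\end{equation}
By subdivision, $\|u\|_\infty\leq K(\|u(s)\|+\|f\|_\infty)$ on any $[s,t]$, where $K$ depends only on bounds for $t-s$ and $\sup_{[s,t]}\|B\|$. Applying this to the difference of two solutions, we see that $B\mapsto U_B(t,s)$ is continuous from $\BB_b$ into $\LL(X_0)$.

The following standard fact does not need Assumption \ref{A2}.

\begin{lemma}\label{Lduh}
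If $B$ generates an evolution family and $g\in C([s,\tau],X_0)$, then $t\mapsto\int_s^tU_B(t,r)g(r)dr$ solves $E(B,g)$ on $[s,\tau]$.
\end{lemma}

\begin{proof}
By (\ref{weak}), $RU_B(t,r)g(r)=Rg(r)+\int_r^t(RB(l)-I)U_B(l,r)g(r)dl$. Integrate over $r\in[s,t]$ and use Fubini's theorem.
\end{proof}

\section{Solvability and the variation of constants formula}\label{Svoc}

We first show that Assumption \ref{A2} is forced by the homogeneous equations alone.

\begin{proposition}\label{Pblow}
If Assumption \ref{A2} fails, there is a bounded strongly continuous $B$, with values of rank at most one, such that $E(B,0)$ has an unbounded solution on a bounded interval $[0,t^*)$.
\end{proposition}

\begin{proof}
Set $d:=\min(1,\delta(0^+))>0$ and $\gamma:=16/d$. There are arbitrarily small $h>0$ for which some $f\in C_c^1((0,h),X)$ satisfies
\begin{equation}\label{big}
\|f\|_\infty\leq1,\qquad\|(S_A\diamond f)(h)\|>d/2 .
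\end{equation}
To see this, first choose $f$ without the support condition, and then $\lambda$ with $\|\lambda R_\lambda(S_A\diamond f)(h)\|>d/2$. By (\ref{res}) this inequality persists when $f$ is multiplied by a cutoff close to $1$ in $L^1(0,h)$, and it implies (\ref{big}). Formula (\ref{res}) also gives
\begin{equation}\label{small}
\|R_\lambda(S_A\diamond f)(r)\|\leq h\|R_\lambda\|_{\LL(X)},\qquad0\leq r\leq h,\quad\lambda\geq0 .
\end{equation}

Start with $t_1=0$ and $x_1\in X_0\setminus\{0\}$, and note that $Q_1x_1\neq0$. Suppose that $t_j$ and $x_j$ are given with $m_j:=\|Q_jx_j\|>0$. Choose a unit vector $x^*\in X_0^*$ and $\nu>0$ such that $\phi_j:=x^*\nu R_\nu Q_j$ satisfies $|\phi_j(x_j)|>3m_j/4$. With $h\leq2^{-j}$ and $f$ as in (\ref{big}), put $t_{j+1}:=t_j+h$ and
\[
u(t_j+r):=T(r)x_j+\gamma m_j(S_A\diamond f)(r)\quad(0\leq r\leq h),\qquad x_{j+1}:=u(t_{j+1}).
\]
By (\ref{big}) and (\ref{small}) we can take $h$ so small that
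\[
|\phi_j(u)|\geq m_j/2\ \text{ on }[t_j,t_{j+1}],\qquad\|Q_{j+1}(S_A\diamond f)(h)\|\geq d/4 .
\]
Since $Q_{j+1}=(I-R_{j+1})Q_j$, we have $\|Q_{j+1}T(h)x_j\|\leq2m_j$. Thus $m_{j+1}\geq4m_j-2m_j=2m_j$. It follows that $\|x_j\|\to\infty$, while $t_j$ increases to some $t^*\leq1$.

Define $B:=0$ outside $[0,t^*)$, and on $[t_j,t_{j+1}]$ set
\[
B(t_j+r)x:=\gamma m_j\frac{\phi_j(x)}{\phi_j(u(t_j+r))}f(r).
\]
Then $u$ solves $E(B,0)$, and $B$ vanishes near each $t_j$. On $[t_j,t_{j+1}]$ we have $\|B(t)x\|\leq2\gamma\|Q_jx\|$. So $B$ is bounded, and it is strongly continuous at $t^*$ because $Q_jx\to0$.
\end{proof}

Next we show that, in the absence of $c_0$, any bounded linear way of solving a single equation yields Assumption \ref{A2}.

\begin{proposition}\label{Pc0}
Let $X_0\not\supset c_0$, let $B$ be strongly continuous, and let $I$ be a compact interval of positive length. Suppose that $G:C(I,X)\to C(I,X_0)$ is a bounded linear operator such that $Gf$ solves $E(B,f)$ for all $f$. Then Assumption \ref{A2} holds.
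\end{proposition}

\begin{proof}
By the theorem of Bessaga and Pe{\l}czy\'nski \cite{BP}, a series in $X_0$ converges if its finite sums with arbitrary signs are bounded. Consequently, for each $t\in I$,
\begin{equation}\label{disj}
(Gf_n)(t)\to0\quad\text{if }\|f_n\|_\infty\leq1\text{ and the }f_n\text{ have disjoint supports.}
\end{equation}
For $O\subset\R$ open, set
\[
\sigma_t(O):=\sup\{\|(Gf)(t)\|:\ \|f\|_\infty\leq1,\ \operatorname{supp}f\subset O\}.
\]
Write $O_h(s):=(s-h,s+h)$. For all $s,t\in I$,
\begin{equation}\label{punct}
\sigma_t(O_h(s)\setminus\{s\})\to0\quad\text{as }h\to0 .
\end{equation}
Otherwise, since supports are compact, we could successively choose functions contradicting (\ref{disj}).

\emph{Step 1: the point $s$ is negligible outside a countable set.} Let $\chi_{s,n}:\R\to[0,1]$ be continuous, equal to $1$ near $s$ and supported in $O_{1/n}(s)$. By (\ref{punct}) and the Cauchy criterion,
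\[
a_{s,x}(t):=\lim_{n\to\infty}G(\chi_{s,n}x)(t)
\]
exists for all $s,t\in I$ and $x\in X$. By (\ref{weak}) the functions $RG(\chi_{s,n}x)$ are Lipschitz uniformly in $n$, so $Ra_{s,x}$ is continuous.

For fixed $t$, the set $Z_t:=\{s:a_{s,x}(t)\neq0\text{ for some }x\}$ is countable. If it were not, there would be $\varepsilon>0$, a strictly monotone sequence $(s_j)$ and unit vectors $x_j$ with $\|a_{s_j,x_j}(t)\|>\varepsilon$. The $s_j$ have pairwise disjoint neighborhoods, which contradicts (\ref{disj}).

Let $Z$ be the union of the $Z_t$ over rational $t\in I$, and let $s\in I\setminus Z$. Continuity of $Ra_{s,x}$ and injectivity of $R$ give $a_{s,x}\equiv0$ for all $x$. Write
\[
f=(1-\chi_{s,n})f+\chi_{s,n}(f-f(s))+\chi_{s,n}f(s),
\]
apply $G$, evaluate at $s$ and let $n\to\infty$. The last two terms disappear, so $\sigma_s(O_h(s))=\sigma_s(O_h(s)\setminus\{s\})$. This tends to $0$ as $h\to0$.

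\emph{Step 2: uniformity on an interval.} Fix $\varepsilon>0$ with $\varepsilon\sup_I\|B\|\leq1/2$. The sets
\[
F_n:=\{t\in I:\ \sigma_t(O_{2/n}(t))\leq\varepsilon\}
\]
are closed, because $Gf$ is continuous and a compact subset of $O_{2/n}(t)$ lies in $O_{2/n}(t')$ for $t'$ near $t$. They cover $I\setminus Z$. By Baire's theorem, some $F_n$ contains an interval $J=[s,s+h]$ with $0<h<1/n$.

Extend each $f\in C(J,X)$ by its end values and multiply by a fixed cutoff, equal to $1$ on $J$ and supported in $[s-1/n,s+h+1/n]$. Then apply $G$ and restrict to $J$. This defines a linear operator $G_J:C(J,X)\to C(J,X_0)$, and $\|G_J\|\leq\varepsilon$ because $J\subset F_n$.

\emph{Step 3: conclusion.} Given $g\in C(J,X)$, a Neumann series yields $f$ with $f+BG_Jf=g$ and $\|f\|_\infty\leq2\|g\|_\infty$. Then $u:=G_Jf$ solves $E(0,g)$. So does $u-T(\cdot-s)u(s)$, which vanishes at $s$ and has norm at most $4\varepsilon\|g\|_\infty$. Hence $\delta(h)\leq4\varepsilon$, and $\varepsilon$ can be taken arbitrarily small.
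\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We recalled in the introduction that i) implies ii) and iii). Proposition \ref{Pblow} gives ii)$\Rightarrow$i). The closed graph theorem and Proposition \ref{Pc0} give iii)$\Rightarrow$i).
\end{proof}

The next lemma will let us apply this theorem under $(D_b)$.

\begin{lemma}\label{Lgen}
Suppose that $B+C$ generates an evolution family for all $C$ near $0$ in $\BB_b$. Then for each $f\in C([0,1],X)$, $E(B,f)$ has a unique solution with $u(0)=0$.
\end{lemma}

\begin{proof}
Uniqueness holds because $B$ generates an evolution family. Choose $x\in X_0$ and $\phi=x^*R$, with $x^*\in X_0^*$, such that $\phi(x)=1$. Extend $f$ by its end values and set $C(t)z:=\phi(z)f(t)$. After scaling $f$ we may assume that $B+C$ generates an evolution family. By uniform continuity there is $h>0$ such that, for every $s\in[0,1]$, the function $y(t):=\phi(U_{B+C}(t,s)x)$ has no zero in $[s,s+h]$.

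By (\ref{weak}), $y$ is of class $C^1$, and $v:=U_{B+C}(\cdot,s)x/y$ solves $E(B,f-g)$ with $g:=(y'/y)v$. Since $g$ takes values in $X_0$, Lemma \ref{Lduh} shows that
\[
v(t)+\int_s^tU_B(t,r)g(r)dr+U_B(t,s)(x_0-x)
\]
solves $E(B,f)$ on $[s,s+h]$, with any prescribed initial value $x_0$. Concatenating finitely many such solutions proves the lemma.
\end{proof}

\section{A uniform convergence estimate}\label{Sunif}

In this section Assumption \ref{A2} holds. Let $f\in BC(\R,X)$. By (\ref{conc}), the solution of $E(0,f)$ starting from $0$ at time $s$ is bounded by $\delta(1)\sum_{k\geq0}e^{-k}\|f\|_\infty$. The difference of two such solutions decays exponentially, so they converge locally uniformly as $s\to-\infty$. The limit $G_0f$ is the unique bounded solution of $E(0,f)$ on $\R$, and $\|G_0\|\leq2\delta(1)$. By uniqueness, $G_0$ commutes with translations and with $R_\lambda$.

\begin{proposition}\label{Punif}
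For $\lambda>0$ and $f\in BC(\R,X)$,
\[
\|Q_\lambda G_0f\|_\infty\leq\|R_\lambda f\|_\infty+6\delta(1)\osc_f(1/\lambda),
\qquad\|R_\lambda\|_{\LL(X)}\leq2\delta(1/\lambda).
\]
\end{proposition}

\begin{proof}
Let $w:=G_0f$ and $h:=1/\lambda$. Averaging $(R_\lambda w)'=-Q_\lambda w+R_\lambda f$ over $[t,t+h]$ gives
\[
Q_\lambda w(t)=\frac1h\int_t^{t+h}\big[R_\lambda f(r)+Q_\lambda(w(t)-w(r))\big]dr-\lambda R_\lambda\big(w(t+h)-w(t)\big).
\]
The norm of the right side is at most $\|R_\lambda f\|_\infty+3\osc_w(h)$. Translation invariance gives $\osc_w\leq2\delta(1)\osc_f$, and the first estimate follows.

For $x\in X$, the map $t\mapsto e^{\lambda t}R_\lambda x$ solves $E(0,e^{\lambda\cdot}x)$. So (\ref{conc}) on $[0,h]$ yields $e\|R_\lambda x\|\leq\|R_\lambda x\|+e\delta(h)\|x\|$. This proves the second estimate.
\end{proof}

For a constant $f\equiv x$ we have $Q_\lambda G_0f=Q_\lambda Rx=R_\lambda x$. The rate $\|R_\lambda\|_{\LL(X)}$ in Theorem \ref{T5} therefore cannot be improved.

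\section{Exponential dichotomy}\label{Sed}

Assumptions \ref{A2} and \ref{A3} are imposed in the first three results of this section. For a function $f$ on $\R$ and $k\in\mathbb Z$, we write $f_k(t):=\max(0,1-|t-k|)f(t)$, so that $f=\sum_kf_k$. We start with some consequences of $(D)$ which do not need exponential boundedness.

\begin{lemma}\label{Ldich}
Let $U_B$ have an exponential dichotomy with constant $\kappa$ and exponent $\beta$, and let $0\leq\eta<\beta$.
\begin{itemize}
\item[i)] Every solution of $E(B,0)$ on $[s,t]$ satisfies
\begin{equation}\label{three}
\|u(r)\|\leq\kappa e^{-\beta(r-s)}\|u(s)\|+\kappa e^{-\beta(t-r)}\|u(t)\|,\qquad s\leq r\leq t .
\end{equation}
In particular, $E(B,f)$ has at most one solution in $BC^\eta(\R,X_0)$.
\item[ii)] If $f\in C(\R,X)$ is supported in $[s,t]$, then $E(B,f)$ has a bounded solution $G_Bf$, and
\[
\|G_Bf(r)\|\leq\kappa e^{-\beta\operatorname{dist}(r,[s,t])}\|G_Bf\|_\infty .
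\]
\item[iii)] If $f\in C(\R,X)$ and $\|G_Bf_k\|_\infty\leq me^{\eta|k|}$ for all $k$, then $\sum_kG_Bf_k$ converges locally uniformly to a solution $u$ of $E(B,f)$, with $\|u\|_\eta\leq Km$.
\item[iv)] If $g\in BC^\eta(\R,X_0)$, then $z(t):=\int_\R\Gamma(t,s)g(s)ds$ solves $E(B,g)$, and $\|z\|_\eta\leq K\|g\|_\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), use $u(r)=U^+(r,s)u(s)+U^-(r,t)u(t)$.

For ii), let $w$ be the solution that vanishes on $(-\infty,s]$. Subtract from it the solution of $E(B,0)$ equal to $U^-(r,t)w(t)$ for $r\leq t$ and to $U_B(r,t)\Pi^-(t)w(t)$ for $r\geq t$. The difference is bounded on $\R$. Its decay follows from (\ref{three}) on the two half lines outside $[s,t]$.

By ii), $\|G_Bf_k(t)\|\leq\kappa e^\beta me^{\eta|t|}e^{-(\beta-\eta)|t-k|}$, which gives iii).

For iv), the integrand is continuous for $s\neq t$, because $U^-(t,s')x-U^-(t,s)x=U^-(t,s')(x-U_B(s',s)x)$ for $t\leq s\leq s'$. The bound on $z$ follows from $\|\Gamma(t,s)\|\leq\kappa e^{-\beta|t-s|}$. Splitting the integral gives $z(t)=U_B(t,s)z(s)+\int_s^tU_B(t,r)g(r)dr$ for $t\geq s$, and Lemma \ref{Lduh} applies.
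\end{proof}

Under $(P_b)$, the solution operator $G:BC_b\to BC(\R,X_0)$ is bounded by the closed graph theorem.

\begin{proposition}\label{PPD}
If $(P_b)$ holds, then $U_B$ has an exponential dichotomy with $\beta=1/(2\|G\|)$ and $\kappa=4(1+\|G\|\|B\|_b)$.
\end{proposition}

\begin{proof}
\emph{Step 1: solutions with a jump.} Fix $s\in\R$ and $x\in X_0$. Choose $h>0$ with $\delta(h)\sup_{[s,s+h]}\|B\|\leq1/2$, and a continuous $\chi:\R\to[0,1]$ with $\chi(s)=1$ and $\chi=0$ on $[s+h,\infty)$. Put $z(t):=U_{\chi B}(t,s)x$ for $t\geq s$ and $z(t):=0$ for $t<s$. By (\ref{loc}) and $\|T(t)\|\leq1$ we have $\|z\|_\infty\leq2\|x\|$, however small $h$ is.

The function $f:=(1-\chi)Bz$ is continuous on $\R$, and $\|f\|_b\leq2\|B\|_b\|x\|$. Hence $v:=z+Gf$ solves $E(B,0)$ on each side of $s$, and
\[
v(s^+)-v(s^-)=x,\qquad\|v\|_\infty\leq\tfrac12\kappa\|x\| .
\]

\emph{Step 2: decay.} We use the classical device of exponential weights. Let $\rho$ be a bounded real $C^1$ function with $\rho(s)=\rho'(s)=0$ and $|\rho'|\leq\beta$. Both $(e^\rho-1)v$ and $\rho'e^\rho v$ are bounded and continuous on $\R$, and $(e^\rho-1)v=G(\rho'e^\rho v)$. As $b\geq1$, it follows that
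\[
\|e^\rho v\|_\infty\leq\|v\|_\infty+\tfrac12\|e^\rho v\|_\infty .
\]
For a given $t$ we can make $\rho(t)$ arbitrarily close to $\beta|t-s|$. Therefore
\begin{equation}\label{decay}
\|v(t)\|\leq\kappa e^{-\beta|t-s|}\|x\| .
\end{equation}

\emph{Step 3: the projectors.} Let $X^+(s)$ be the set of $x\in X_0$ for which $U_B(\cdot,s)x$ is bounded. Let $W$ be the space of solutions of $E(B,0)$ on $\R$ that are bounded near $-\infty$, and put $X^-(s):=\{w(s):w\in W\}$. If $w\in W$ and $w(s)\in X^+(s)$, then $w$ is bounded, so $w=0$. Thus $X^+(s)\cap X^-(s)=\{0\}$, and evaluation at $s$ is a bijection from $W$ onto $X^-(s)$. It follows that $U_B(t,s)$ maps $X^-(s)$ bijectively onto $X^-(t)$. It clearly maps $X^+(s)$ into $X^+(t)$.

By Step 1, $X_0=X^+(s)\oplus X^-(s)$, with projectors $\Pi^\pm(s)x=\pm v(s^\pm)$. Moreover $v(t)=\Gamma(t,s)x$, so (\ref{decay}) gives the dichotomy estimates. Finally,
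\begin{align*}
\Pi^+(t)x&=\Pi^+(t)(x-U_B(t,s)x)+v(t)&&(t>s),\\
\Pi^-(t)x&=U^-(t,s)(U_B(s,t)x-x)-v(t)&&(t<s).
\end{align*}
Letting $t\to s$ shows that the projectors are strongly continuous.
\end{proof}

For the converse we absorb the forcing term into the coefficient wherever the solution is large. The link between the response to forcing and destabilizing feedback is familiar from the theory of stability radii \cite{HIP}.

\begin{lemma}\label{Lfeed}
Let $u$ solve $E(B,f)$ on $[s,t]$, with $\|f(r)\|\leq b(r)$ and $\|u(r)\|\geq\ell>0$ there. Then there is a compactly supported $C\in\BB_b$ with $\|C\|_b\leq2/\ell$ such that $u$ solves $E(B+C,0)$ on $[s,t]$.
\end{lemma}

\begin{proof}
If $x^*$ is a norming functional for $u(r_0)$, then $x^*/x^*(u(r))$ has norm at most $2/\ell$ for $r$ near $r_0$. A partition of unity gives $\phi\in C([s,t],X_0^*)$ with $\phi(r)u(r)=1$ and $\|\phi(r)\|\leq2/\ell$. Set $C(r)x:=(\phi(r)x)f(r)$, and extend $C/b$ to a continuous function with compact support and the same supremum.
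\end{proof}

Let $\BB_b^0$ be the closure in $\BB_b$ of the compactly supported elements. We shall use Baire's theorem in the following form. If countably many closed sets cover a neighborhood of $0$ in $\BB_b^0$, then one of them contains a closed ball of $\BB_b^0$ whose center has compact support.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that $X_0\not\supset c_0$. Then $(D_b)$ implies Assumption \ref{A2} by Lemma \ref{Lgen} and Theorem \ref{T1}. Under $(P_b)$, extend functions on $[0,1]$ by their end values, apply $G$, and restrict to $[0,1]$. Proposition \ref{Pc0} applies to this operator and again gives Assumption \ref{A2}. We may therefore use that assumption in all cases.

$(P_b)\Rightarrow(D_b)$. If $\|C\|_b\|G\|<1$, the equation $u=G(Cu+f)$ has a unique solution in $BC(\R,X_0)$ for each $f\in BC_b$. So $B+C$ satisfies $(P_b)$, and Proposition \ref{PPD} applies to it.

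$(D_b)\Rightarrow(P_b)$. Let $\mathcal F_n$ be the set of $C\in\BB_b^0$ such that
\[
\|U_{B+C}(r,s)x\|\leq n\big(\|x\|+\|U_{B+C}(t,s)x\|\big)\quad\text{for all }s\leq r\leq t,\ x\in X_0 .
\]
These sets are closed, and by (\ref{three}) they cover a neighborhood of $0$. So some $\mathcal F_n$ contains a closed ball with compactly supported center $C_0$. Write its radius as $2/\ell$. We can take the ball inside the neighborhood given by $(D_b)$, so that $B_1:=B+C_0$ satisfies $(D)$.

Let $f$ have compact support and $\|f\|_b\leq1$, and put $u:=G_{B_1}f$. Suppose that $\|u(r)\|>\ell$. Since $u$ tends to $0$ at $\pm\infty$, there are $s<r<t$ with $\|u(s)\|=\|u(t)\|=\ell$ and $\|u\|\geq\ell$ on $[s,t]$. By Lemma \ref{Lfeed}, $u$ solves $E(B_1+C,0)$ on $[s,t]$ for some $C$ with $C_0+C\in\mathcal F_n$. Hence $\|u(r)\|\leq2n\ell$. We have proved that
\[
\|G_{B_1}f\|_\infty\leq2n\ell\|f\|_b\quad\text{for all }f\text{ with compact support.}
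\]
By Lemma \ref{Ldich} iii), $E(B_1,f)$ has a bounded solution $u_1$ for every $f\in BC_b$. Since $C_0u_1$ has compact support, $u_1-G_B(C_0u_1)$ is a bounded solution of $E(B,f)$. It is unique by Lemma \ref{Ldich} i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly $(D_b)\Rightarrow(D)$ and $(P_b)\Rightarrow(P)$. By Lemma \ref{Ldich}, each of $(D)$ and $(P)$ implies that $E(B,g)$ has a unique bounded solution for every $g\in BC(\R,X_0)$. In view of Theorem \ref{T2}, it suffices to deduce $(P_b)$ from this last property.

Let $\|f\|_b\leq1$, and let $w_k$ be the solution of $E(B,f_k)$ vanishing on $(-\infty,k-1]$. We claim that
\begin{equation}\label{defm}
m:=\sup_k\ \sup_{t\leq k+2}\|w_k(t)\|<\infty .
\end{equation}
The closed sets $\{C\in\BB_b^0:\|U_{B+C}(t,s)\|\leq n\text{ for }0\leq t-s\leq3\}$ cover a neighborhood of $0$. One of them contains a closed ball with compactly supported center $C_0$ and radius $2/\ell$. For all but finitely many $k$, $C_0$ vanishes on $[k-1,k+2]$. For such a $k$, suppose that $\|w_k(t)\|>\ell$ with $t\leq k+2$, and let $s$ be the last time before $t$ at which $\|w_k\|=\ell$. Lemma \ref{Lfeed} on $[s,t]$ gives $\|w_k(t)\|\leq n\ell$. This proves (\ref{defm}).

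Let $\chi:\R\to[0,1]$ be of class $C^1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The locally finite sums
\[
w:=\sum_k\chi(\cdot-k)w_k,\qquad g:=\sum_k\chi'(\cdot-k)w_k
\]
belong to $BC(\R,X_0)$, with norms at most $Km$, and $w$ solves $E(B,f+g)$. Subtracting the bounded solution of $E(B,g)$, we get a bounded solution of $E(B,f)$. It is unique because $E(B,0)$ has no nonzero bounded solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The operator $Lv:=v+G(Bv)$ is bounded on $BC(\R,X_0)$. For $f\in BC(\R,X)$, the function $G_0f$ solves $E(B,f-BG_0f)$. Hence
\begin{equation}\label{fact}
Gf=LG_0f,\qquad G(\lambda R_\lambda f)=L\lambda R_\lambda G_0f .
\end{equation}
By Lemma \ref{Ldich} iv), the second function is $u_\lambda$. So $u-u_\lambda=LQ_\lambda G_0f$, and ii) follows from Proposition \ref{Punif}.

Now let $f\in BC^\eta(\R,X)$. By (\ref{fact}), the supremum norms of $Gf_k$ and $G(\lambda R_\lambda f_k)$ are at most $Ke^{\eta|k|}\|f\|_\eta$, uniformly in $\lambda>0$. Lemma \ref{Ldich} gives existence and uniqueness of $u$, the bound i), and
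\[
u=\sum_kGf_k,\qquad u_\lambda=\sum_kG(\lambda R_\lambda f_k).
\]
On a compact interval these series have a summable majorant independent of $\lambda$. Each $f_k$ is uniformly continuous, so $G(\lambda R_\lambda f_k)\to Gf_k$ uniformly by ii). Thus $u_\lambda\to u$ locally uniformly.
\end{proof}

\section{Optimality of the assumptions}\label{Sopt}

We first construct coefficients that satisfy $(P)$ but not $(D)$. On a sequence of short intervals, they damp one scalar component of the solution and then restore it.

\begin{proposition}\label{PnoD}
Let Assumption \ref{A2} hold, let $1\leq q<\infty$, and suppose that $(H_q)$ fails. Then some $B\in\mathcal S^q$ satisfies $(P)$ but not $(D)$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction on one interval.} Fix $n\geq2$. By (\ref{conc}), $(H_q)$ fails on arbitrarily short intervals. So there are $h\leq1$ with $n\delta(h)\leq1$, and $f\in C([0,h],X)$ with $\|f\|_{L^q}\leq1/n$ and $\|S_A\diamond f\|_\infty\geq3$. Multiplying $f$ by a number in $(0,1]$, we arrange that
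\begin{equation}\label{sig}
\sup\{\|S_A\diamond(mf)\|_\infty:\ m\text{ scalar and continuous},\ |m|\leq1\}=3 .
\end{equation}
Choose such a multiplier $m_0$, a time $\tau\leq h$, a number $\lambda>0$ and a unit vector $x^*\in X_0^*$ with $|x^*\lambda R_\lambda(S_A\diamond(m_0f))(\tau)|>2$. For $0\leq t\leq\tau$ put $\psi(t):=x^*T(\tau-t)\lambda R_\lambda\in X^*$. Its restriction to $X_0$ has norm at most $1$. By (\ref{res}),
\begin{equation}\label{dual}
(\psi u)'=\psi g\quad\text{for every solution }u\text{ of }E(0,g).
\end{equation}
In particular, the continuous function $k:=\psi f$ satisfies $\int_0^\tau|k|>2$.

Pick $s$ with $\int_0^s|k|>1$ and $\int_s^\tau|k|>1$. There is a continuous $m$ with $|m|\leq1$, vanishing at $0$, $s$ and $\tau$, such that $mk\leq0$ on $[0,s]$, $mk\geq0$ on $[s,\tau]$, and
\[
-\int_0^smk=\int_s^\tau mk=1-\frac1n .
\]
One obtains it by multiplying $\mp\bar k/(|k|+\varepsilon)$, for small $\varepsilon>0$, by suitable cutoffs. The function $\theta(t):=1+\int_0^tmk$ takes values in $[1/n,1]$, with $\theta(s)=1/n$ and $\theta(\tau)=1$. Define
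\[
B_n(t)x:=\frac{m(t)}{\theta(t)}(\psi(t)x)f(t)\quad\text{on }[0,\tau],
\]
and $B_n:=0$ elsewhere. This family is strongly continuous. It is majorized by the continuous function $b_n(t):=n|m(t)|\|f(t)\|$, extended by zero, and $\|b_n\|_{L^q}\leq1$.

\emph{Step 2: estimates.} Let $u$ solve $E(B_n,g)$ on $[0,\tau]$ and put $y:=\psi u$. By (\ref{dual}), $y'=(\theta'/\theta)y+\psi g$. Using (\ref{dual}) once more,
\[
\frac{y(t)}{\theta(t)}=y(0)+\int_0^t\frac{\psi g}{\theta}=y(0)+\psi(t)\big(S_A\diamond(g/\theta)\big)(t).
\]
As $n\delta(h)\leq1$, this gives $|y/\theta|\leq\|u(0)\|+\|g\|_\infty$. Since
\[
u=T(\cdot)u(0)+S_A\diamond g+S_A\diamond\big((y/\theta)mf\big),
\]
we conclude from (\ref{sig}) that
\begin{equation}\label{four}
\sup_{[0,\tau]}\|u\|\leq4\big(\|u(0)\|+\|g\|_\infty\big).
\end{equation}
On the other hand, $x:=(S_A\diamond(mf))(s)$ satisfies $\|x\|\leq3$ and $|\psi(s)x|=1-1/n$. Along $U_{B_n}(\cdot,s)x$ the quotient $y/\theta$ is constant, so
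\begin{equation}\label{large}
\|U_{B_n}(\tau,s)\|\geq(n-1)/3 .
\end{equation}

\emph{Step 3: the whole line.} Set $B(t):=\sum_{n\geq2}B_n(t-4n)$. It belongs to $\mathcal S^q$, with weight $1+\sum_nb_n(t-4n)$. Let $g\in BC(\R,X)$. By (\ref{four}) and (\ref{conc}), any solution of $E(B,g)$ satisfies
\[
\|u(4n+4)\|\leq4e^{-3}\|u(4n)\|+K\|g\|_\infty .
\]
Since $4e^{-3}<1$, all solutions are bounded in forward time. Exactly one solution on $\R$ is bounded near $-\infty$, namely the one equal to $G_0g$ on $(-\infty,8]$. Thus $(P)$ holds. If $(D)$ held, letting $t\to\infty$ in (\ref{three}) would give $\|U_B(r,s)\|\leq\kappa$ for all $r\geq s$. This contradicts (\ref{large}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
i)$\Rightarrow$ii). For $q=\infty$ use (\ref{loc}). For $q<\infty$, $(H_q)$ gives $\delta(h)\leq ch^{1/q}$ for $h\leq1$. So Assumption \ref{A2} holds, and $(H_q)$ extends to continuous $f$. Let $\|B(t)\|\leq b(t)$ with $[b]_q<\infty$. Each interval $[s,s+3]$ can be cut into a bounded number of intervals $J$ of length at most $1$ with $c\|b\|_{L^q(J)}\leq1/2$. Applying (\ref{conc}) on each of them, we get for every solution of $E(B,f)$
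\begin{equation}\label{step}
\sup_{[s,s+3]}\|u\|\leq K\big(\|u(s)\|+\|f\|_{L^q((s,s+3),X)}\big),
\end{equation}
with $K$ independent of $s$. Taking $f=0$ gives ii).

ii)$\Rightarrow$iii). The class $\mathcal S^q$ contains all bounded strongly continuous families, so Assumption \ref{A2} holds by Theorem \ref{T1}. Now apply Theorem \ref{T3}.

iii)$\Rightarrow$i). Assumption \ref{A2} holds for the same reason. For $q<\infty$, Proposition \ref{PnoD} then gives $(H_q)$.
\end{proof}

The dichotomy also persists under perturbations that are small only in the integral sense.

\begin{corollary}\label{Cpers}
Let $(H_q)$ hold with $q<\infty$, and let $B\in\mathcal S^q$ satisfy $(D)$. There is $\varepsilon>0$ such that $B+C$ satisfies $(D)$ whenever $C$ is strongly continuous and $\|C(t)\|\leq a(t)$, with $a$ continuous and $[a]_q<\varepsilon$.
\end{corollary}

\begin{proof}
Let $f$ be continuous with $[f]_q:=[\,\|f(\cdot)\|\,]_q<\infty$. By (\ref{step}), the number $m$ in (\ref{defm}) is at most $K[f]_q$. The last paragraph of the proof of Theorem \ref{T3} and Lemma \ref{Ldich} iv) give a unique bounded solution $Gf$, with $\|Gf\|_\infty\leq K[f]_q$. If $K[a]_q<1$, then $u\mapsto G(Cu+f)$ is a contraction of $BC(\R,X_0)$ for each $f\in BC(\R,X)$. So $B+C$ satisfies $(P)$, and hence $(D)$ by Theorem \ref{T4}.
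\end{proof}

One might hope to replace $\sup b<\infty$ by the exponential boundedness of $U_B$ alone, which suffices when $f$ takes values in $X_0$ \cite{LRS}. This is impossible whenever $A$ is not Hille-Yosida, that is, whenever the estimate of Assumption \ref{A1} i) cannot be achieved in the norm of $\LL(X)$.

\begin{proposition}
Let Assumption \ref{A2} hold, and suppose that $A$ is not a Hille-Yosida operator. Then there are a norm continuous $B:\R\to\LL(X_0)$ and a constant $f$ such that $\|U_B(t,s)\|\leq3e^{-(t-s)}$ for $t\geq s$, while $E(B,f)$ has no bounded solution.
\end{proposition}

\begin{proof}
Since $\|(\lambda R_\lambda)^k\|_{\LL(X)}\leq\|\lambda R_\lambda\|_{\LL(X)}$, the last norm is unbounded for $\lambda\geq1$. The uniform boundedness principle gives $x\in X$, $x^*\in X_0^*$ of norm $1/2$, and $\lambda_n\geq1$ with $|x^*\lambda_nR_{\lambda_n}x|\to\infty$. Choose a $C^1$ function $\lambda:\R\to[1,\infty)$ equal to $\lambda_n$ on $[2n,2n+1]$, and a unit vector $z\in D(A_0)$. Put
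\[
\xi(t):=\lambda(t)x^*Q_{\lambda(t)}\in X_0^*,\qquad\psi(t):=\xi(t)R=x^*\lambda(t)R_{\lambda(t)}\in X^*,
\]
and $L(t)y:=y+(\psi(t)y)z$ for $y\in X$. The operator $L(t)$ is invertible on $X$ and on $X_0$. On $X_0$ we have $\|L(t)\|\leq3/2$ and $\|L(t)^{-1}\|\leq2$.

If $u$ solves $E(0,g)$, then (\ref{weak}) gives $(\psi u)'=\zeta u+\psi g$, where $\zeta:=\xi'R-\xi$. Hence $Lu$ solves $E(B,Lg)$, where $B$ is defined by
\[
B(t)L(t)y:=(\zeta(t)y)z-(\psi(t)y)Az,\qquad y\in X_0 .
\]
By uniqueness for the initial value problem, every solution of $E(B,Lg)$ arises in this way. In particular, $U_B(t,s)=L(t)T(t-s)L(s)^{-1}$.

If $E(B,x)$ had a bounded solution, then $E(0,g)$ would have one for
\[
g:=L^{-1}x=x-\frac{\psi x}{1+\psi z}\,z .
\]
By (\ref{weak}) the integrals $\int_{2n}^{2n+1}Rg$ would be bounded. But $g$ is constant on $[2n,2n+1]$ and $\|Rg(2n)\|\to\infty$.
\end{proof}

\section{Examples}\label{Sex}

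\noindent\textbf{A parabolic equation with non local boundary conditions.} Let $1\leq p<\infty$, with conjugate exponent $p'$. Let $\alpha\in\R$ and $\beta_0,\beta_1\in C(\R,L^{p'}(0,1))$. We return to the example of \cite[Section 6]{MS}:
\[
\left\{\begin{array}{l}
\partial_tu=\partial_x^2u+\alpha u+g(t,x),\qquad 0<x<1,\\[1mm]
-\partial_xu(t,0)=\int_0^1\beta_0(t,x)u(t,x)dx+h_0(t),\\[1mm]
\phantom{-}\partial_xu(t,1)=\int_0^1\beta_1(t,x)u(t,x)dx+h_1(t).
\end{array}\right.
\]
This is (\ref{eq}) in $X=\R^2\times L^p(0,1)$, with $D(A)=\{(0,0)\}\times W^{2,p}(0,1)$, $f=(h_0,h_1,g)$ and
\[
A(0,0,\varphi)=(\varphi'(0),-\varphi'(1),\varphi''),\qquad
B(t)(0,0,\varphi)=\Big(\int_0^1\beta_0(t)\varphi,\int_0^1\beta_1(t)\varphi,\alpha\varphi\Big).
\]
Assumption \ref{A1} is verified in \cite[Lemma 6.4]{MS}. Put $p^*:=2p/(p+1)$. Estimates like the next one are known in control theory, see \cite{PS24}. We include a proof that covers the endpoint for every $p$.

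\begin{lemma}
For $1\leq q<\infty$, $A$ satisfies $(H_q)$ if and only if $q\geq p^*$.
\end{lemma}

\begin{proof}
The contribution of $g$ to $S_A\diamond f$ is bounded by $\int_0^t\|g\|_{L^p}$. By symmetry it remains to consider $f=(h_0,0,0)$. Testing the equation against $\cos(k\pi x)$ identifies the solution as
\[
u(t,x)=\int_0^tN(r,x)h_0(t-r)dr,\qquad N(r,x):=\frac1{\sqrt{\pi r}}\sum_{j\in\mathbb Z}e^{-(x-2j)^2/(4r)} .
\]
If $p=1$, then $(H_1)$ follows from $\int_0^1N(r,x)dx=1$.

Let $p>1$, so that $1<p^*<2$. For $0<r,x\leq1$ we have $N(r,x)\leq K(r+x^2)^{-1/2}$. H\"older's inequality gives
\[
\int_0^1(r+x^2)^{-1/2}|h(r)|dr\leq Kx^{-1/p}\|h\|_{L^{p^*}} .
\]
So the operator with kernel $(r+x^2)^{-1/2}$ is of weak type $(p^*,p)$ for every $p\in(1,\infty)$. Since $1/p^*$ is an affine function of $1/p$ and $p^*\leq p$, the Marcinkiewicz interpolation theorem shows that it is of strong type $(p^*,p)$. This proves $(H_q)$ for $q\geq p^*$.

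Conversely, for $h_0\equiv1$ we have $u(t,x)\geq\sqrt t/K$ when $x\leq\sqrt t\leq1$. Thus $\|u(t)\|_{L^p}\geq t^{1/p^*}/K$, whereas $\|h_0\|_{L^q(0,t)}=t^{1/q}$. Letting $t\to0$ excludes $q<p^*$.
\end{proof}

For $\beta_0=\beta_1=0$ the equation generates a compact analytic semigroup, whose generator has the eigenvalues $\alpha-k^2\pi^2$, $k\geq0$. Theorem \ref{T4} and Corollary \ref{Cpers} therefore give the following result.

\begin{theorem}
Suppose that
\[
\Lambda:=\sup_{t\in\R}\int_t^{t+1}\big(\|\beta_0(s)\|_{L^{p'}}+\|\beta_1(s)\|_{L^{p'}}\big)^{2p/(p+1)}ds<\infty .
\]
Then $(D)$ and $(P)$ are equivalent. If $\alpha\neq k^2\pi^2$ for all integers $k\geq0$ and $\Lambda$ is small enough, both hold.
\end{theorem}

Theorems 6.8 and 6.10 of \cite{MS} require a bound, respectively smallness, in the supremum norm in time. By Theorem \ref{T4}, the equivalence fails for some $B\in\mathcal S^q$ whenever $1\leq q<2p/(p+1)$.

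\medskip
\noindent\textbf{An age structured system on a $c_0$ sum.} We finally show that Theorem \ref{T2} is false under Assumptions \ref{A1} and \ref{A3} alone. In $Y:=\R\times L^1(0,\infty)$ define, for $n\geq1$,
\[
A_n(0,\varphi):=(-\varphi(0),-n(\varphi'+\varphi))\ \text{ on }\{0\}\times W^{1,1}(0,\infty),
\]
and let $B_1(0,\varphi):=(2\int_0^\infty\varphi,0)$. For $\lambda>-1$ one has
\[
\|(\lambda I-A_n)^{-1}(z,g)\|\leq\frac{n|z|+\|g\|_{L^1}}{n+\lambda}.
\]
So the diagonal operator $A:=(A_n)$, with its maximal domain in $X:=c_0(\mathbb N,Y)$, satisfies Assumption \ref{A1}. Let $B$ act as $B_1$ on each component, and let $b\equiv1$.

In the first component, $A_1$ is Hille-Yosida and hence satisfies Assumption \ref{A2}. The homogeneous equation has the solution $\varphi(t,a)=e^te^{-2a}$. The subspace $\{\int_0^\infty\varphi=0\}$ is invariant, and solutions in it decay like $e^{-t}$. This is a dichotomy with exponent $1$. By Theorems \ref{T3} and \ref{T5} and translation invariance, each bounded continuous forcing term $f^{(n)}$ gives a unique bounded solution $u^{(n)}$ with
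\[
\|u^{(n)}(t)\|\leq K\sup_re^{-|t-r|/2}\|f^{(n)}(r)\|
\]
when $n=1$. The time change $\tau=nt$ turns the $n$th component with forcing $(z,g)$ into the first one with forcing $(z,g/n)$. So the same statement holds for all $n$, with the same $K$.

If $f\in BC(\R,X)$, its components tend to $0$ locally uniformly. The estimate shows that the $u^{(n)}$ do so too, and hence they define the unique solution in $BC(\R,X_0)$. Thus $(P_b)$ holds. However, the $n$th component of the homogeneous equation has the solution $e^{nt}e^{-2a}$. No bounded operator $U_B(1,0)$ can exist, so $B$ does not generate an evolution family.

\end{document}
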